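\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^4}
\allowdisplaybreaks

\begin{document}

\title[A short construction of segregated solutions]{A short construction of segregated solutions for a critical system in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence of the segregated solutions of Chen, Medina and Pistoia for the critical cubic system in $\R^4$. One component is close to the standard bubble and weakly repels $q$ others, which concentrate at the vertices of $q$ polygons. We split the system into one equation for each bubble, so that the operator to be inverted does not depend on the concentration parameter. For $q\ge2$ the proof covers every coupling $\alpha\notin\{1,3,6,10,\dots\}$ among the concentrating components. Some restriction is necessary, since the statement is false for $\alpha=1$. Positive solutions of this form exist exactly when $\alpha<1$.
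\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the critical system
\begin{equation}\label{sys}
-\Delta u_i=u_i^3+\sum_{j\ne i}\beta_{ij}u_iu_j^2\quad\hbox{in }\R^4,\qquad i=1,\dots,m.
\end{equation}
Cubic systems of this type describe mixtures of Bose--Einstein condensates \cite{T}, and a negative $\beta_{ij}$ means that the species $i$ and $j$ repel each other. For $m=1$ the positive solutions are the \emph{bubbles}
$$U_{\delta,\xi}(y):=\frac{2\sqrt2\,\delta}{\delta^2+|y-\xi|^2},\qquad \delta>0,\quad \xi\in\R^4,\qquad U:=U_{1,0}.$$
The single equation also has nodal solutions. Ding \cite{D} obtained them from conformal symmetries, and del Pino, Musso, Pacard and Pistoia \cite{dPMPP,dPMPP2} by placing many negative bubbles along one or several circles.

Both families have counterparts for repulsive systems. Those of Ding's solutions are due to Clapp and Pistoia \cite{CP} and to Clapp and Szulkin \cite{CS}. Solutions concentrating on polygons were found by Guo, Li and Wei \cite{GLW} in dimension three, and by Chen, Medina and Pistoia \cite{CMP} for \eqref{sys}. The latter construction has since been adapted to strong competition in dimension three \cite{FMP}, to a Choquard system \cite{C} and, through a variational reduction, to higher dimensions \cite{CDMP}. Sato and Suzuki \cite{SS} solve the two-component system in $\R^4$ by minimization, but their solutions do not concentrate as the coupling vanishes.

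Our aim is a simpler proof of the results of \cite{CMP}. Put $q:=m-1$ and assume
\begin{equation}\label{beta}
\beta_{ij}=\alpha,\qquad \beta_{im}=\beta_{mi}=\beta<0\qquad\hbox{for } i,j\in\{1,\dots,q\},\ i\ne j.
\end{equation}
For $m=2$ this only says $\beta_{12}=\beta_{21}=\beta<0$. Fix $k\ge2$, identify $\R^4$ with $\mathbb C^2$, and let $\delta,\rho>0$ satisfy $\delta^2+\rho^2=1$. With $\theta_\ell:=2\pi(\ell-1)/k$ and $\omega_r:=(r-1)\pi/q$, the concentration points are
$$\xi^1_\ell:=\rho\,(e^{i\theta_\ell},0)\quad\hbox{if }m=2,\qquad
\xi^r_\ell:=\frac\rho{\sqrt2}\big(e^{i(\theta_\ell-\omega_r)},e^{i(\theta_\ell+\omega_r)}\big)\quad\hbox{if }m\ge3.$$
We look for solutions
\begin{equation}\label{form}
u_r=\sum_{\ell=1}^kU_{\delta,\xi^r_\ell}+\psi_r\quad(r=1,\dots,q),\qquad u_m=U+\phi,
\end{equation}
where $\psi_r,\phi\in\mathcal D^{1,2}(\R^4)$ are small in the norm $\|\phi\|:=\|\nabla\phi\|_{L^2(\R^4)}$.

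\begin{theorem}\label{thm1}
Let $m=2$, $k\ge2$, and assume \eqref{beta}. There is $\beta_0<0$ such that, for all $\beta\in[\beta_0,0)$, system \eqref{sys} admits a positive solution of the form \eqref{form}. As $\beta\to0^-$,
\begin{equation}\label{asym}
\|\phi\|+\sum_{r=1}^q\|\psi_r\|\to0\qquad\hbox{and}\qquad |\beta|\ln\frac1\delta\to\tau_k:=\frac{k^2-1}{12}.
\end{equation}
In particular $\delta=\mathcal O(e^{-c/|\beta|})$ for every $c\in(0,\tau_k)$.
\end{theorem}

With more components one has to take into account the \emph{resonant} values
$$\Lambda:=\Big\{\tfrac{(j+1)(j+2)}2:\ j=0,1,2,\dots\Big\}=\{1,3,6,10,\dots\}.$$

\begin{theorem}\label{thm2}
Let $m\ge3$, let $k\ge2$ be even, and assume \eqref{beta} with $\alpha\in\R\setminus\Lambda$. There is $\beta_0<0$ such that, for all $\beta\in[\beta_0,0)$, system \eqref{sys} admits a solution of the form \eqref{form}, and \eqref{asym} holds. If $\alpha<1$, all its components are positive.
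\end{theorem}

The corresponding statement \cite[Theorem 1.2]{CMP} has no condition on $\alpha$. The next result shows that it cannot hold in that generality.

\begin{theorem}\label{thm3}
Let $m\ge3$, $k\ge2$, and assume \eqref{beta} with $\alpha\ge1$. There is $\varepsilon>0$, independent of $\beta$, such that among the functions \eqref{form} with $\delta<\varepsilon$ and $\max_r\|\psi_r\|<\varepsilon$, system \eqref{sys} has no solution if $\alpha=1$, and no nonnegative solution if $\alpha>1$.
\end{theorem}

\begin{remark}\rm
Theorem \ref{thm1} contains \cite[Theorem 1.1]{CMP}. Theorems \ref{thm2} and \ref{thm3} prove \cite[Theorem 1.2]{CMP} for $\alpha\notin\Lambda$, disprove it for $\alpha=1$, and decide for every $\alpha$ whether positive solutions of this form exist. We do not decide whether sign-changing ones exist for $\alpha\in\{3,6,10,\dots\}$. The argument of \cite{CMP} does not reach these values either. In Section 3 of that paper the linear term $\alpha\sum_{r\ge2}\tilde V_r^2\psi$, whose operator norm is of order $|\alpha|$, is placed in the nonlinear remainder, so the contraction as written requires $|\alpha|$ to be small.
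\end{remark}

The proof in \cite{CMP} linearizes at the sum of the bubbles. The resulting operator depends on $\delta$, and its inverse is bounded by a blow-up argument; a step of this kind is also used in \cite{CDMP}. The errors are then estimated region by region, and the scheme is run a second time for $m\ge3$. Here we give each bubble its own unknown and share out the monomials of the cubic nonlinearity among these unknowns. By symmetry only one of the new equations has to be solved. After a conformal map, its linear part has constant coefficients on the sphere and does not contain $\delta$, so the Fredholm alternative is all the linear theory we need. The interactions are controlled by pointwise inequalities valid on the whole sphere, and one argument serves for all $m\ge2$.

The ansatz, its symmetries and the balance that determines $\delta$ come from \cite{CMP,dPMPP,dPMPP2}, and the passage to the sphere is as in \cite{D,CP}. Our splitting is an algebraic variant, without cut-off functions, of the gluing method of \cite{dPKW}. Remainders are measured pointwise against the bubbles in, for example, \cite{P}. Inequality \eqref{3G} is the 3G inequality of potential theory \cite{CZ}, and the rank-one term in Proposition \ref{lin} is a classical device of E.~Schmidt. Non-resonance conditions on a coupling constant appear in \cite{PV}.

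Section \ref{sec2} proves Theorems \ref{thm1} and \ref{thm2}, going through the setting, the linear operator, the error and the reduced problem. Section \ref{sec3}, on which the construction does not depend, proves Theorem \ref{thm3}.

\section{The non-resonant case}\label{sec2}

In this section the hypotheses are those of Theorem \ref{thm1} or Theorem \ref{thm2}, and we set $\alpha:=0$ if $m=2$. Constants $C$ depend only on $k$, $q$ and $\alpha$.

\subsection{Setting of the problem}
Integrals without a domain are over the unit sphere $\Sp\subset\R^5$, with its invariant probability measure. Let
$$A:=1-\tfrac12\Delta_{\Sp},\qquad K:=A^{-1},\qquad \hat f(y):=U(y)\,f\Big(\frac{2y}{1+|y|^2},\frac{|y|^2-1}{1+|y|^2}\Big).$$
The operator $2A$ is the conformal Laplacian. We use the following classical facts about it (see e.g. \cite{LP} for the conformal covariance).
\begin{itemize}
\item The map $f\mapsto\hat f$ is an isomorphism from $H^1(\Sp)$ onto $\mathcal D^{1,2}(\R^4)$. One has $-\Delta\hat f=U^2\widehat{Af}$, and $\|\hat f\|^2$ is a constant multiple of $\int fAf$.
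\item The spectrum of $A$ is $\Lambda$, and the eigenfunctions for the eigenvalue $3$ are the linear functions. The operator $K$ has the positive symmetric kernel $G(x,y)=\frac43|x-y|^{-2}$. It is compact on $C(\Sp)$, and $K1=1$.
\item If $\Phi$ is a conformal diffeomorphism of $\Sp$ which multiplies lengths by the function $B$, then
\begin{equation}\label{conf}
K\big(B^3\,(f\circ\Phi)\big)=B\,\big((Kf)\circ\Phi\big),\qquad \int B^4\,(f\circ\Phi)=\int f.
\end{equation}
\end{itemize}
Thus $(\hat v_1,\dots,\hat v_q,\hat u)$ solves \eqref{sys} if and only if $u$ and $v=(v_1,\dots,v_q)$ solve
\begin{equation}\label{sph}
Au=u^3+\beta|v|^2u,\qquad Av=F(v)+\beta u^2v,\qquad F(v)_r:=v_r^3+\alpha v_r\sum_{s\ne r}v_s^2.
\end{equation}
For continuous functions we read $Af=g$ as $f=Kg$. Continuous solutions of \eqref{sph} are smooth by elliptic regularity. We write $F(v)=F(v,v,v)$, with $F(\cdot,\cdot,\cdot)$ symmetric and trilinear.

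\smallskip
\noindent\emph{The bubbles.} Let $P_r:=\{(\xi^r_\ell/\rho,0):1\le\ell\le k\}\subset\Sp$. These polygons are disjoint and independent of $\delta$. Let $P$ be their union and $p:=(\xi_1^1/\rho,0)$. For $a\in P_r$ set
$$B_a(x):=\frac\delta{1-\rho\,a\cdot x},\qquad e(a):=e_r,\qquad\hbox{and let } B:=B_p,$$
where $e_1,\dots,e_q$ is the standard basis of $\R^q$. Since $\delta^2+\rho^2=1$, we have $\hat B_a=U_{\delta,\xi}$ for $a=(\xi/\rho,0)$. From now on $\Phi$ is the M\"obius map
$$\Phi(tp+x'):=\frac{(t-\rho)p+\delta x'}{1-\rho t},\qquad x'\perp p.$$
Its conformal factor is $B$, so \eqref{conf} gives $K(B^3)=B$ and $\int B^4=1$. The same holds for each $B_a$, by rotation. The variable $t=p\cdot x$ has density $\frac34(1-t^2)$ on $[-1,1]$. Hence, as $\delta\to0$,
\begin{equation}\label{ints}
\begin{aligned}
\int B^3=\int B&=\frac{3\delta}4\int_{-1}^1\frac{1-t^2}{1-\rho t}\,dt=\Big(\frac32+o(1)\Big)\delta,\\
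\int B^2&=\frac{3\delta^2}{\rho^3}\Big(\ln\frac{1+\rho}\delta-\rho\Big)=(3+o(1))\,\delta^2\ln\frac1\delta.
\end{aligned}
\end{equation}
Moreover $1/B_a+1/B_b\ge(2-|a+b|)/\delta$, and therefore
\begin{equation}\label{prod}
B_aB_b\le C\delta\,(B_a+B_b)\qquad\hbox{for }a\ne b\hbox{ in }P.
\end{equation}

\smallskip
\noindent\emph{The symmetries.} Let $\Gamma$ be the group of all $\gamma\in O(5)$ which permute the sets $P_1,\dots,P_q$, and let $H\subset\Gamma$ be the stabilizer of $p$. All we need to know about them is that
\begin{equation}\label{sym}
\Gamma\hbox{ is transitive on }P,\qquad\hbox{and the vectors fixed by }H\hbox{ are the multiples of }p.
\end{equation}
For $m=2$ this is seen from the rotation by $2\pi/k$ and from ${\rm diag}(1,-1,-1,-1,-1)$. For $m\ge3$, the set $P_{r+1}$ consists of the points
$$\tfrac1{\sqrt2}\big(e^{i(\theta-r\pi/q)},e^{i(\theta+r\pi/q)},0\big),\qquad\theta\in\tfrac{2\pi}k\mathbb Z,$$
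and it depends only on $r$ modulo $q$ because $k$ is even. The maps sending $(z_1,z_2,x_5)$ to
$$(e^{2\pi i/k}z_1,e^{2\pi i/k}z_2,x_5),\quad(e^{-i\pi/q}z_1,e^{i\pi/q}z_2,x_5),\quad(\bar z_1,\bar z_2,x_5),\quad(z_2,z_1,-x_5)$$
change $(\theta,r)$ into $(\theta+\frac{2\pi}k,r)$, $(\theta,r+1)$, $(-\theta,-r)$ and $(\theta,-r)$, so they lie in $\Gamma$. The first two give transitivity. The vectors fixed by both of the last two are exactly the multiples of $p$. This proves \eqref{sym}.

An element $\gamma\in\Gamma$ acts on scalar functions by $\gamma u:=u\circ\gamma^{-1}$. It acts on $\R^q$-valued functions by $(\gamma v)_s:=v_r\circ\gamma^{-1}$, where $\gamma P_r=P_s$. This action commutes with $K$ and $F$. We work with the sup norm in the spaces
$$X_1:=\{u\in C(\Sp):\gamma u=u\ \ \forall\gamma\in\Gamma\},\qquad X_2:=\{w\in C(\Sp,\R^q):\gamma w=w\ \ \forall\gamma\in H\}.$$
Note that $H$ fixes $e_1$ and $B$, and commutes with $\Phi$.

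\smallskip
\noindent\emph{The splitting.} Given $w\in X_2$ and $a\in P$, put $w_a:=\gamma w$ for any $\gamma\in\Gamma$ with $\gamma p=a$. The choice of $\gamma$ does not matter, since $w$ is $H$-invariant. Define
$$v:=\sum_{a\in P}w_a,\qquad R_a:=3\sum_{b\ne a}F(w_a,w_a,w_b)+\sum_{\substack{b,c\ne a\\ b\ne c}}F(w_a,w_b,w_c),$$
the last sum being over ordered pairs. For all $\gamma\in\Gamma$ we have $\gamma w_a=w_{\gamma a}$, $\gamma R_a=R_{\gamma a}$ and $\gamma v=v$. By trilinearity, $F(v)=\sum_a\big(F(w_a)+R_a\big)$. It is therefore enough to find $(u,w)\in X_1\times X_2$ with
\begin{equation}\label{split}
Au=u^3+\beta|v|^2u,\qquad Aw=F(w)+R_p+\beta u^2w.
\end{equation}
Indeed, applying $\Gamma$ to the second equation gives $Aw_a=F(w_a)+R_a+\beta u^2w_a$ for every $a$, and the sum over $a$ is the second equation of \eqref{sph}.

We take as unknowns $(\chi,\eta)\in X_1\times X_2$, where
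$$u=1+\chi,\qquad w=B\,(e_1+\eta\circ\Phi),\qquad\hbox{so that}\qquad |w_a-B_ae(a)|\le\|\eta\|_\infty B_a.$$
Let $M:=3F(e_1,e_1,\cdot)={\rm diag}(3,\alpha,\dots,\alpha)$. Define the nonlinear terms $\mathcal N_i\in X_i$ and the error terms $\mathcal E_i\in X_i$, all of which depend on $(\chi,\eta)$, by
\begin{align*}
\mathcal N_1&:=3\chi^2+\chi^3,& \mathcal N_2&:=3F(e_1,\eta,\eta)+F(\eta),\\
\mathcal E_1&:=\beta|v|^2u,& B^3\,(\mathcal E_2\circ\Phi)&:=R_p+\beta u^2w.
\end{align*}
Since $F(e_1+\eta)=e_1+M\eta+\mathcal N_2$, formula \eqref{conf} turns \eqref{split} into
\begin{equation}\label{main}
\chi-3K\chi=K(\mathcal N_1+\mathcal E_1),\qquad \eta-MK\eta=K(\mathcal N_2+\mathcal E_2).
\end{equation}
The parameters $\delta$ and $\beta$ now occur only in $\mathcal E_1$ and $\mathcal E_2$.

\subsection{The invertibility of the linear operator}
Let $Z(x):=(p\cdot x)\,e_1$. Then $Z\in X_2$ and $MKZ=3KZ=Z$. As $MK$ is symmetric,
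\begin{equation}\label{orth}
\int(\eta-MK\eta)\cdot Z=0\qquad\hbox{for all }\eta\in X_2.
\end{equation}

\begin{proposition}\label{lin}
The operators
$$\mathcal L_1\chi:=\chi-3K\chi,\qquad\mathcal L_2\eta:=\eta-MK\eta+\Big(\int\eta\cdot Z\Big)Z$$
have bounded inverses on $X_1$ and $X_2$ respectively.
\end{proposition}

\begin{proof}
Both differ from the identity by a compact operator, so it suffices to show that they are injective. If $\mathcal L_1\chi=0$, then $\chi$ is a $\Gamma$-invariant linear function. By \eqref{sym} it is a multiple of $p\cdot x$, and it vanishes because $\Gamma$ moves $p$.

If $\mathcal L_2\eta=0$, then \eqref{orth} gives $\int\eta\cdot Z=0$, and so $A\eta=M\eta$. The components $\eta_2,\dots,\eta_q$ vanish since $\alpha\notin\Lambda$, and $\eta_1$ is an $H$-invariant linear function. Thus $\eta$ is a multiple of $Z$ which is orthogonal to $Z$, that is, $\eta=0$.
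\end{proof}

\subsection{The size of the error term}

\begin{proposition}\label{est}
For small $\delta$ and all $a,b,c\in P$ with $a\ne b$,
$$K(B_a^2)\le C,\qquad KB_a\le4B_a,\qquad K(B_aB_bB_c)\le C\delta B_c\qquad\hbox{on }\Sp.$$
\end{proposition}

\begin{proof}
Use $B_a\le2/\delta$ where $|x-y|<\delta$, and H\"older's inequality with \eqref{ints} elsewhere:
$$K(B_a^2)(x)\le\frac C{\delta^2}\int_{|x-y|<\delta}\frac{dy}{|x-y|^2}+C\Big(\int_{|x-y|\ge\delta}\frac{dy}{|x-y|^6}\Big)^{1/3}\Big(\int B_a^3\Big)^{2/3}\le C.$$
Next, the inequality $|x-z|^2\le2|x-y|^2+2|y-z|^2$ can be written as
\begin{equation}\label{3G}
G(x,y)G(y,z)\le2G(x,z)\big(G(x,y)+G(y,z)\big).
\end{equation}
Multiply it by $h(y)B_c^3(z)$, where $h\ge0$ is continuous, and integrate in $y$ and $z$. Since $K(B_c^3)=B_c$, the result is
$$K(hB_c)\le4\|Kh\|_\infty B_c.$$
Taking $h=1$ gives the second claim. For the third take $h=B_aB_b$. By \eqref{prod} we have $h\le C\delta(1+B_a^2+B_b^2)$, so $\|Kh\|_\infty\le C\delta$ by the first claim.
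\end{proof}

\begin{proposition}\label{fix}
If $\delta+|\beta|$ is small enough, the system
\begin{equation}\label{proj}
\mathcal L_1\chi=K(\mathcal N_1+\mathcal E_1),\qquad\mathcal L_2\eta=K(\mathcal N_2+\mathcal E_2)
\end{equation}
has a solution $(\chi,\eta)\in X_1\times X_2$ which depends continuously on $\delta$ and satisfies
$$\|\chi\|_\infty+\|\eta\|_\infty\le C(\delta+|\beta|).$$
\end{proposition}

\begin{proof}
On the unit ball of $X_1\times X_2$ we have $|u|\le2$ and $|w_a|\le2B_a$. Hence
$$|\mathcal E_1|\le C|\beta|\sum_aB_a^2,\qquad|R_p+\beta u^2w|\le C\Big(\sum_{a\ne b}B_aB_b+|\beta|\Big)B.$$
Each of these two expressions is a sum of trilinear terms in $u$ and the $w_a$, so the same bounds hold for their pointwise Lipschitz constants with respect to $(\chi,\eta)$. By \eqref{conf},
$$(K\mathcal E_2)\circ\Phi=B^{-1}K(R_p+\beta u^2w).$$
Proposition \ref{est} now shows that, on the unit ball, $K\mathcal E_1$ and $K\mathcal E_2$ have sup norm and Lipschitz constant at most $C(\delta+|\beta|)$.

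Consequently, on the closed ball of radius $s\le1$, the map
$$\mathcal T(\chi,\eta):=\big(\mathcal L_1^{-1}K(\mathcal N_1+\mathcal E_1),\ \mathcal L_2^{-1}K(\mathcal N_2+\mathcal E_2)\big)$$
is bounded by $C(s^2+\delta+|\beta|)$ and has Lipschitz constant at most $C(s+\delta+|\beta|)$. Fix a small $s$ with $Cs\le\frac14$. For $\delta+|\beta|\le s^2$, the map $\mathcal T$ is a $\frac12$-contraction of this ball, and its fixed point has norm at most $2\|\mathcal T(0,0)\|_\infty\le C(\delta+|\beta|)$. Finally, $B_a$, $1/B$, $\Phi$ and $\Phi^{-1}$ are jointly continuous on $(0,1)\times\Sp$. So $\mathcal T(\chi,\eta)$ is continuous in $\delta$ for each $(\chi,\eta)$, and hence so is the fixed point.
\end{proof}

\subsection{The reduced problem}
Let $(\chi,\eta)$ be the solution just found. Integrating the second equation of \eqref{proj} against $Z$ and using \eqref{orth}, we get
$$3\Big(\int\eta\cdot Z\Big)\int|Z|^2=\int(\mathcal N_2+\mathcal E_2)\cdot Z=:c_0(\delta).$$
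If $c_0(\delta)=0$, the rank-one term of $\mathcal L_2\eta$ vanishes and $(\chi,\eta)$ solves \eqref{main}.

\begin{proposition}\label{red}
Let $\delta=e^{-\tau/|\beta|}$. As $\beta\to0^-$, uniformly for $\tau\in[\tau_k/2,2\tau_k]$,
$$\int|\mathcal E_2|=\mathcal O(\delta^2),\qquad\int|\eta|^2=o(\delta^2),\qquad c_0(\delta)=3\delta^2\big(\tau-\tau_k+o(1)\big).$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} By Proposition \ref{fix}, $u=1+o(1)$ and $w_a=B_a(e(a)+o(1))$ uniformly on $\Sp$. Therefore
\begin{equation}\label{exp}
B^4(\mathcal E_2\circ\Phi)=\beta B^2\big(e_1+o(1)\big)+\sum_{b\ne p}B^3B_b\big(Me(b)+o(1)\big)+\mathcal O\Big(\sum_{b,c\ne p}B^2B_bB_c\Big).
\end{equation}
For $b,c\ne p$, formulas \eqref{ints} and \eqref{prod} and H\"older's inequality give
\begin{equation}\label{sizes}
\begin{gathered}
\beta\int B^2=-(3\tau+o(1))\delta^2,\qquad\int B^3B_b\le C\delta\int B^3=\mathcal O(\delta^2),\\
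\int B^2B_bB_c\le C\delta^2\int B^2=o(\delta^2).
\end{gathered}
\end{equation}
The first claim follows by \eqref{conf}.

\smallskip
\noindent\textbf{Step 2.} Let $\eta^*:=\mathcal L_2^{-1}\eta$, so that $\|K\eta^*\|_\infty\le C\|\eta\|_\infty$. Since $\mathcal L_2$ and $K$ are symmetric,
$$\int|\eta|^2=\int\mathcal L_2\eta\cdot\eta^*=\int(\mathcal N_2+\mathcal E_2)\cdot K\eta^*\le C\|\eta\|_\infty\Big(\int|\eta|^2+\delta^2\Big).$$
As $\|\eta\|_\infty\to0$, this proves the second claim. In particular $\int|\mathcal N_2|=o(\delta^2)$.

\smallskip
\noindent\textbf{Step 3.} Write $Z\circ\Phi=\zeta e_1$, where $\zeta=(t-\rho)/(1-\rho t)\in[-1,1]$ and $t=p\cdot x$. The number $e_1\cdot Me(b)$ is $3$ for $b\in P_1$ and $0$ otherwise. So \eqref{conf}, \eqref{exp}, \eqref{sizes} and Step 2 give
$$c_0(\delta)=\beta\int B^2\zeta+\sum_{b\in P_1\setminus\{p\}}3\int B^3\zeta B_b+o(\delta^2).$$
Since $0\le1+\zeta=(1-\rho)(1+t)/(1-\rho t)\le2\delta B$, the first term is
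$$-\beta\int B^2+\mathcal O\Big(|\beta|\delta\int B^3\Big)=(3\tau+o(1))\delta^2.$$
For the others, we use $B_b=K(B_b^3)$ and the identity $3K(B^3\zeta)=B\zeta$, which comes from \eqref{conf}:
$$\frac3{\delta^2}\int B^3\zeta B_b=\int\frac{B\zeta}\delta\,\frac{B_b^3}\delta\longrightarrow-\frac32\,\frac1{1-p\cdot b}.$$
To justify the limit, note that $B_b^3/\delta$ has mass $\frac32+o(1)$ and tends to $0$ uniformly outside any neighbourhood of $b$, while $B\zeta/\delta$ is bounded in $L^1$ and tends to $-1/(1-t)$ uniformly near $b$. The third claim now follows from the elementary identity
\[\frac32\sum_{b\in P_1\setminus\{p\}}\frac1{1-p\cdot b}=\frac34\sum_{\ell=1}^{k-1}\frac1{\sin^2(\pi\ell/k)}=\frac{k^2-1}4=3\tau_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
For small $|\beta|$, Proposition \ref{red} shows that the continuous function $\tau\mapsto c_0(e^{-\tau/|\beta|})$ changes sign on $[\tau_k/2,2\tau_k]$. It thus has a zero, and this zero is $\tau_k+o(1)$. We obtain a solution of \eqref{main}, hence of \eqref{split}, \eqref{sph} and \eqref{sys}.

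This solution has the form \eqref{form} with $\phi=\hat\chi$. The $\psi_r$ correspond to the components of $\sum_a(w_a-B_ae(a))$, which is a sum of $qk$ isometric copies of $g:=B\,(\eta\circ\Phi)$. By \eqref{conf} and \eqref{main},
$$\int g\cdot Ag=\int\eta\cdot A\eta=\int\eta\cdot(M\eta+\mathcal N_2+\mathcal E_2),\qquad\int\chi A\chi=\int\chi\,(3\chi+\mathcal N_1+\mathcal E_1).$$
Both quantities tend to $0$, because $\chi,\eta\to0$ uniformly and $\mathcal E_1,\mathcal E_2$ are bounded in $L^1$. This proves existence and \eqref{asym}.

It remains to check the signs. Let $W:=\sum_aB_a$. Then $u=1+o(1)>0$ and $v_r=\sum_{a\in P_r}B_a+o(1)W$, which settles the case $m=2$. For $m\ge3$ and $\alpha<1$, write
\begin{equation}\label{Q}
Av_r=Q_rv_r,\qquad Q_r:=v_r^2+\alpha\sum_{s\ne r}v_s^2+\beta u^2,
\end{equation}
and fix $\vartheta$ with $\max\{\alpha,0\}<\vartheta<1$. We have $|v|\le(1+o(1))W$ everywhere, and $|v_r|=o(1)W$ on $\{v_r<0\}$. So $Q_r\le\vartheta W^2$ on that set. By Proposition \ref{est}, the positive function $Y:=K(W^3)$ satisfies $\vartheta Y\le\vartheta(1+C\delta)W<W$. Suppose that $\lambda:=-\min(v_r/Y)>0$. Then $v_r+\lambda Y\ge0$ vanishes at some point, and at that point
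$$0\ge A(v_r+\lambda Y)=\lambda(W^3-Q_rY)\ge\lambda W^2(W-\vartheta Y)>0,$$
which is absurd. Hence $v_r\ge0$. Since $v_r\not\equiv0$, the strong maximum principle gives $v_r>0$.
\end{proof}

\section{The case $\alpha\ge1$}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that \eqref{form} solves \eqref{sys}, with $\delta<\varepsilon$ and $\max_r\|\psi_r\|<\varepsilon$. Let $(u,v)$ be the corresponding solution of \eqref{sph}. By the Brezis--Kato theorem \cite{BK}, an $H^1$ solution of $Af=Qf$ with $Q\in L^2(\Sp)$ belongs to $L^s$ for all $s<\infty$. Hence $(u,v)$ is smooth. By Sobolev's inequality,
$$v_r=\sum_{a\in P_r}B_a+g_r,\qquad\|g_r\|_{L^4}\le C\varepsilon.$$
We have $\int B_a^4=1$, and \eqref{prod} gives $\|B_aB_b\|_{L^2}\le C\delta$ for $a\ne b$. Thus, for small $\varepsilon$,
\begin{equation}\label{seg}
\int v_1^2v_2^2<\frac12\le\int v_r^4,\qquad r=1,2.
\end{equation}

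\smallskip
\noindent\textbf{Step 1: $\alpha=1$.} All the potentials in \eqref{Q} equal $Q:=|v|^2+\beta u^2\le|v|^2$. So $V:=\sum_rv_r$ solves $AV=QV$, and $V\not\equiv0$ since $\|V\|_{L^4}\ge1-C\varepsilon$. On $\{V<0\}$ we have $\sum_aB_a\le\sum_r|g_r|$, and therefore $|v|\le2\sum_r|g_r|$. Testing the equation with the negative part $V^-$ and using the inequalities of H\"older and Sobolev, we find
$$\int V^-AV^-\le4\int\Big(\sum_r|g_r|\Big)^2(V^-)^2\le C\varepsilon^2\int V^-AV^-.$$
Hence $V\ge0$, and $V>0$ by the strong maximum principle. With $\lambda_r:=\min(v_r/V)$, the function $v_r-\lambda_rV$ is a nonnegative solution of the same linear equation which has a zero. It therefore vanishes identically. So $v_1$ and $v_2$ are proportional, and $\int v_1^2v_2^2=(\int v_1^4\int v_2^4)^{1/2}$. This contradicts \eqref{seg}.

\smallskip
\noindent\textbf{Step 2: $\alpha>1$.} If $v_1\ge0$, then $v_1>0$ by the strong maximum principle. Testing its equation with $v_2^2/v_1$ gives
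$$\int Q_1v_2^2=\int v_2Av_2-\frac12\int\Big|\nabla v_2-\frac{v_2}{v_1}\nabla v_1\Big|^2\le\int Q_2v_2^2.$$
Since $Q_1-Q_2=(\alpha-1)(v_2^2-v_1^2)$, this says $\int v_2^4\le\int v_1^2v_2^2$, again contradicting \eqref{seg}.
\end{proof}

\end{document}
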